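\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
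\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lcm}{lcm}

\title{The first regular iterate of a rational self-map in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a dominant rational self-map of $\bP^n_\C$, $n\ge2$, with a regular and non-invertible iterate. We show that the least $r$ for which $\Phi^r$ is regular is the order of a torsion element of $\GL_n(\Q)/\Q_{>0}$, and that every such order occurs. More generally, we determine all possible values of $r$ on smooth projective varieties of dimension $n$ when the regular iterate is int-amplified. In particular, $r$ is bounded in terms of the dimension alone.
\end{abstract}
\maketitle

\section{Introduction}

Bell, Ghioca and Reichstein \cite{BGR} studied dominant rational self-maps $\Phi$ of semiabelian varieties that have a regular iterate. Following Saleh \cite{Sal}, we call a dominant rational self-map with a regular iterate \emph{eventually regular}. Its \emph{regularity index} $r(\Phi)$ is the least $r\ge1$ such that $\Phi^r$ is a morphism. Saleh proved that on a smooth complex projective surface, a non-invertible eventually regular map has index in $\{1,2,3,4,6,8,12\}$, and that all seven values occur on $\bP^2$ \cite[Theorems 1.1 and 1.4]{Sal}. The same paper asks for bounds in higher dimension, and for bounds depending only on the dimension \cite[Question 1.10 and Remark 1.12]{Sal}.

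In this paper we find the exact list in every dimension. Let $\cP_n$ be the set of orders of torsion elements of $\GL_n(\Q)/\Q_{>0}$, where $\Q_{>0}$ is the group of positive scalar matrices. Put $\cI_0=\{1\}$ and
\[
\cI_n=\{\lcm(m_1,\dots,m_t)\ :\ m_i\in\cP_{n_i},\ n_1+\dots+n_t=n\}.
\]
These are finite sets.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Phi:\bP^n\dra\bP^n$ be a dominant rational self-map over $\C$ with a regular non-invertible iterate. Then $r(\Phi)\in\cP_n$. Every element of $\cP_n$ is the regularity index of a monomial map of this kind.
\end{theorem}

A surjective endomorphism $f$ of a projective variety is \emph{polarized} if $f^*H\sim qH$ for an ample divisor $H$ and an integer $q>1$. It is \emph{int-amplified} if $f^*H-H$ is ample for some ample $H$. Every non-invertible surjective endomorphism of $\bP^n$ has both properties.

\begin{theorem}\label{thm:amplified}
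Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $\Phi:X\dra X$ be a dominant rational self-map, some iterate of which is an int-amplified endomorphism. Then $r(\Phi)\in\cI_n$. If that iterate is polarized, then $r(\Phi)\in\cP_n$. Every element of $\cI_n$ occurs on a product of projective spaces of total dimension $n$.
\end{theorem}

\begin{remark}
By Lemma \ref{lem:matrices},
\[
\cP_2=\cI_2=\cI_3=\{1,2,3,4,6,8,12\},\qquad \cP_3=\{1,2,3,4,6\}.
\]
So the optimal bound drops from $12$ on $\bP^2$ to $6$ on $\bP^3$. The same lemma and \cite{LN} give $\log\max\cP_n\sim\sqrt{n\log n}$.
\end{remark}

Both upper bounds come from a more precise statement. It involves the dynamical degrees $\lambda_j(\Phi)$ and the maximal rationally connected (MRC) fibration of $X$.

\begin{theorem}\label{thm:precise}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$. Assume that the geometric generic fiber of its MRC fibration is of Fano type, and let $d$ be the dimension of this fiber. If $\Phi:X\dra X$ is eventually regular and $\lambda_n(\Phi)>\lambda_{n-2}(\Phi)$, then $r(\Phi)\in\cI_d$. If in addition $d\le1$, then $\Phi$ is regular.
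\end{theorem}

\begin{remark}
For $n=2$, the inequality $\lambda_2>\lambda_0$ says that $\Phi$ is not birational. The MRC fiber is then a point, a line, or a toric surface \cite[Theorem 3]{Nak}, so it is of Fano type. Thus we recover \cite[Theorem 1.4]{Sal}. For $n\ge3$, non-invertibility is not enough. Example \ref{ex:borderline} gives non-invertible maps of unbounded index on a fixed variety, with $\lambda_n=\lambda_{n-2}$ and with no non-constant invariant rational function.
\end{remark}

For int-amplified iterates, the Fano type hypothesis holds by a theorem of Yoshikawa \cite{Yos}. We do not settle the remaining case.

\begin{question}
Can the Fano type hypothesis be dropped from Theorem \ref{thm:precise} when $n\ge3$?
\end{question}

The main step is the following proposition. Call an operator on a finite-dimensional $\Q$-vector space \emph{positive} if it is diagonalizable over $\Q$ with positive eigenvalues. A \emph{semilinear endomorphism} of a variety over a field $\Bbbk$ is a finite surjective self-morphism of the underlying scheme that lies over an automorphism of $\Bbbk$.

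\begin{proposition}\label{prop:key}
Let $Y$ be a $d$-dimensional variety of Fano type over a field $\Bbbk\cong\C$, and let $F$ be a semilinear endomorphism of $Y$. Then some power of $F^*$ is positive on $\Cl(Y)_\Q$. Let $\Cl^+$ be the sum of the eigenspaces of this power with eigenvalue greater than $1$.
\begin{itemize}
\item[(a)] There is $m\in\cI_d$ such that $F^{m*}$ is positive on $\Cl^+$.
\item[(b)] Suppose that all eigenvalues of $F^*$ have modulus $\lambda>1$, and that $\lambda^n\in\Q$ for a positive integer $n\ge d$. Then one can take $m\in\cP_n$.
\end{itemize}
\end{proposition}

The proofs in \cite{Sal} rest on the classification of surfaces with endomorphisms and on the valuative tree \cite{FJ}. In higher dimension, totally invariant subvarieties of $\bP^n$ are now known to be linear \cite{LM,MY}. Chang and Luo \cite{CL} bound the total degree of the totally periodic subvarieties of an int-amplified endomorphism of a smooth variety in terms of a Hilbert function. We do not use these results. The divisors that we must control lie on a singular birational model that depends on $\Phi$, and we bound their periods without bounding their number.

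\subsection{Proof strategy}
As in \cite[Proposition 2.12]{FK} and \cite[Proposition 7.1]{Sal}, the map $\Phi$ lifts to an endomorphism $F$ of a normal model $\pi:Y\to X$. The iterate $\Phi^m$ is regular exactly when $F^{m*}$ preserves the classes pulled back from $X$. We show that this can be tested on the geometric generic fiber of the MRC fibration, where $Y$ becomes a variety of Fano type and $F$ becomes semilinear. This reduces the theorems to Proposition \ref{prop:key}.

To prove the proposition we construct a rational matrix of size at most $d$ that plays the role of the matrix of a monomial map. On the spectrum of a Cox ring of $Y$, the relevant totally periodic divisors all contain one invariant log canonical center. After a finite extension, the iterates of $F$ are abelian Galois covers of the strictly henselian local ring at that center. This uses the Jordan property of local fundamental groups \cite{BFMS}; the idea of applying the Jordan property to endomorphisms is taken from Moraga, Y\'a\~nez and Yeong \cite{MYY}. The commuting inertia groups grade the completed local ring, and $F$ acts linearly on the degrees. Abhyankar's inequality then bounds the size of the matrix.

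\subsection{Notation and terminology}
Throughout, $\Bbbk$ is a field abstractly isomorphic to $\C$, and $\N=\{0,1,\dots\}$. A semilinear endomorphism $g$ is a finite $\Bbbk$-morphism to a conjugate variety followed by an isomorphism of schemes. So on a normal variety, pullback and pushforward of Weil divisors and the ramification divisor $\Ram(g)$ have their usual properties.

We write $a_\Delta(v)$ for the log discrepancy of a divisorial valuation $v$ with respect to a pair $(V,\Delta)$. It is homogeneous of degree one in $v$. A normal projective variety $Y$ is of \emph{Fano type} if there is a klt pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample. Equivalently, there is a klt pair $(Y,\Delta)$ with $K_Y+\Delta\sim_\Q0$ and $\Delta$ big.

If $f=\Phi^k$ is regular on the $n$-fold $X$ and $H$ is ample, then
\[
\lambda_j(\Phi)=\lim_{N\to\infty}\big((f^{N*}H)^j\cdot H^{n-j}\big)^{1/kN}.
\]
The sequence $\lambda_0,\dots,\lambda_n$ is log-concave, and $\lambda_n$ is the topological degree.

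\subsection{Outline of the paper}
Section \ref{sec:examples} contains the examples. Sections \ref{sec:facts} and \ref{sec:lemmas} collect known facts and three lemmas. We prove Proposition \ref{prop:key} in Section \ref{sec:key}, study the normal model in Section \ref{sec:model}, and prove the theorems in Section \ref{sec:proofs}.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:Pn}
Let $n\ge2$, and let $A$ have order $m$ in $\GL_n(\Q)/\Q_{>0}$. Choose a basis $e_1,\dots,e_n$ of $\Q^n$ and put $e_0=-\sum_{i\ge1} e_i$. For a general basis, none of the vectors $A^je_1$ with $0<j<m$ lies on a ray $\R_{>0}e_i$, $0\le i\le n$. Indeed, if $A^j$ is not scalar, then each condition $A^je_1\wedge e_i\ne0$ is a non-empty Zariski open condition on the basis. If $A^j$ is scalar, then it is negative, and $-e_1$ lies on none of the rays because $n\ge2$.

Multiply $A$ by a positive integer so that it preserves the lattice $\bigoplus_{i\ge1}\Z e_i$ and $|\det A|>1$. In this lattice the $e_i$ generate the fan of $\bP^n$, and $A$ defines a monomial map $\Phi$. The iterate $\Phi^m$ is a power map of degree at least $2$. For $0<j<m$, the iterate $\Phi^j$ contracts the hyperplane corresponding to $e_1$. Surjective endomorphisms of $\bP^n$ are finite, so $\Phi^j$ is not regular. Hence $r(\Phi)=m$.
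\end{example}

\begin{example}\label{ex:product}
Let $n\ge2$ and $m=\lcm(m_1,\dots,m_t)$, with $m_i\in\cP_{n_i}$ and $\sum n_i=n$. If all $n_i=1$, then $m\le2$ and Example \ref{ex:Pn} realizes $m$.

Otherwise, say $n_1\ge2$. If $A$ has odd order $m_1$ modulo positive scalars, then $-A$ has order $2m_1$. So, without changing $m$, we may assume that $m_i=1$ whenever $n_i=1$. On $\prod\bP^{n_i}$, take the product of the maps of Example \ref{ex:Pn}, using $z\mapsto z^2$ on each factor $\bP^1$. The $j$-th iterate of the $i$-th factor is regular exactly when $m_i\mid j$. So the product has index $m$, and its $m$-th iterate is int-amplified.
\end{example}

\begin{example}\label{ex:borderline}
We combine the ideas of \cite[Examples 2.8 and 2.9]{Sal}. Let $C$ be an elliptic curve, and let $S$ be the blowup of $C\times C$ at the origin. The automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $C\times C$ has points of arbitrarily large exact period $r$. Conjugate it by a translation that moves such a point to the origin. The induced birational self-map of $S$ has index $r$.

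For $n\ge3$, let $\Phi$ be the product of this map with the cubing map of $\bP^{n-2}$. Then $r(\Phi)=r$, and
\[
\lambda_j=3^j\quad(j\le n-2),\qquad \lambda_{n-1}=3^{n-2}\cdot\tfrac{3+\sqrt5}{2},\qquad\lambda_n=3^{n-2}.
\]
So the strict inequality in Theorem \ref{thm:precise} cannot be relaxed. Moreover, $\Phi$ has no non-constant invariant rational function, since otherwise the product formula \cite{DN} would force the largest dynamical degree to occur twice. Thus \cite[Question 1.10]{Sal} has a negative answer for non-invertible maps in every dimension $n\ge3$.
\end{example}

\section{Facts about varieties of Fano type}\label{sec:facts}

Let $Y$ be of Fano type, with function field $K$. The group $\Cl(Y)$ is finitely generated. Choose $e\ge1$ such that $e\Cl(Y)$ is torsion-free, and a group $\Lambda$ of Weil divisors that maps isomorphically onto $e\Cl(Y)$. The corresponding \emph{Cox ring} is
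\[
R=\bigoplus_{L\in\Lambda}R_L\subset K[\Lambda],\qquad R_L=H^0(Y,L)\,\chi^L .
\]
It is normal and has the same fraction field as $K[\Lambda]$. Intersection with a power of an ample class gives it a positive grading with degree zero part $\Bbbk$.

\begin{theorem}\label{thm:cox}
The ring $R$ is finitely generated, and $\widehat Y=\Spec R$ is klt and has finite class group. The effective cone $\Eff(Y)\subset\Cl(Y)_\R$ is pointed and is generated by finitely many prime divisors.
\end{theorem}
\begin{proof}
A small $\Q$-factorialization \cite{BCHM} is of Fano type and has the same Cox ring. Apply \cite[Theorem 1.1]{GOST} to it. By \cite[Theorem 1.1]{EKW}, $\Cl(\widehat Y)=\Cl(Y)/e\Cl(Y)$.
\end{proof}

For a prime divisor $P\subset Y$, the sections vanishing along $P$ define a prime divisor $\widehat P\subset\widehat Y$. It satisfies $\ord_{\widehat P}(h\chi^L)=\ord_P(\dv h+L)$.

\begin{theorem}[{\cite[Theorem 2]{BFMS}}]\label{thm:jordan}
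For every $c$ there is a constant $J(c)$ with the following property. The regional orbifold fundamental group of any $c$-dimensional complex klt singularity $x\in(V,\Delta)$ has a finite normal abelian subgroup of rank at most $c$ and index at most $J(c)$.
\end{theorem}

Let $X$ be a smooth complex projective variety. Its MRC fibration $X\dra B$ restricts to a smooth proper morphism $X_0\to B_0$ between dense open subsets. Every dominant rational self-map of $X$ descends to $B$ \cite[IV.5]{Kol}. The base is not uniruled \cite{GHS}, so its smooth projective models have pseudo-effective canonical class \cite{BDPP}. We write $\bar X$ for the geometric generic fiber.

\begin{theorem}[Yoshikawa]\label{thm:yoshikawa}
If $X$ has an int-amplified endomorphism, then $\bar X$ is of Fano type.
\end{theorem}
\begin{proof}
By \cite[Theorem 1.3]{Yos}, there is a finite cover $\nu:\widetilde X\to X$, \'etale in codimension one, such that the Albanese map of $\widetilde X$ is a fibration and $\widetilde X$ is of Fano type over its base. Varieties of Fano type are rationally connected, so this is the MRC fibration of $\widetilde X$. By purity $\nu$ is \'etale, and $\bar X$ is simply connected. So the Stein factorization of $\nu^{-1}(X_0)\to B_0$ has geometric generic fiber $\bar X$. Its base is not uniruled, so it is also the MRC fibration of $\widetilde X$.
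\end{proof}

\section{Lemmas}\label{sec:lemmas}

Let $G(n)$ be the largest finite order of an element of $\GL_n(\Q)$.

\begin{lemma}\label{lem:matrices}
\begin{itemize}
\item[(a)] The sets $\cP_n$ and $\cI_n$ are closed under taking divisors, $\cI_n\subset\cI_{n+1}$, and $G(n)\le\max\cP_n\le nG(n)$.
\item[(b)] $\cP_1=\{1,2\}$, $\cP_2=\{1,2,3,4,6,8,12\}$ and $\cP_3=\{1,2,3,4,6\}$.
\item[(c)] If a power of $\Theta\in\GL_d(\Q)$ is positive, then $\Theta^m$ is positive for some $m\in\cI_d$.
\item[(d)] If $\Theta^k=\lambda^k\,\mathrm{Id}$ with $\lambda>0$, and $\lambda^n\in\Q$ for a positive integer $n\ge d$, then in (c) one can take $m\in\cP_n$.
\end{itemize}
\end{lemma}
\begin{proof}
The first two assertions of (a) follow from the definitions. Let $A\in\GL_n(\Q)$ have order $m$ modulo positive scalars, and put $\lambda=|\det A|^{1/n}$. Then $A^m=\lambda^m\,\mathrm{Id}$. The least $s\ge1$ with $\lambda^s\in\Q$ divides both $m$ and $n$, and $A^s/\lambda^s$ has order $m/s$ in $\GL_n(\Q)$. This gives the rest of (a).

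The finite orders in $\GL_2(\Q)$ and $\GL_3(\Q)$ are $1,2,3,4,6$. For $n=2$ this leaves only $8$ and $12$, which are realized by the matrices $\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}3&1\\-3&3\end{smallmatrix}\right)$ of \cite{Sal}. If $n=s=3$, then $A$ has a real eigenvalue $\pm\lambda$ of degree $3$ over $\Q$. So $A^3$ is scalar and $m\mid6$. This proves (b).

For (c), decompose $\Q^d$ into the eigenspaces of the positive power, and take the least common multiple of the orders of $\Theta$ on them modulo positive scalars.

For (d), we may assume $d\ge1$. Let $m$ be the order of $\Theta$ modulo positive scalars, and define $s$ as above. Then $s$ divides $m$, $d$ and $n$. Add to $\Theta$ a total of $(n-d)/s$ diagonal blocks, each the companion matrix of $x^s-\lambda^s$. The resulting element of $\GL_n(\Q)/\Q_{>0}$ has order $m$.
\end{proof}

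The construction in the next lemma is due to Fujino and Gongyo \cite[Lemma 1.1]{FG}. It was applied to endomorphisms in \cite{Yos}.

\begin{lemma}\label{lem:norm}
Let $g$ be a semilinear endomorphism of a normal variety $V$, and let $(V,\Delta)$ be a klt pair with $K_V+\Delta\sim_\Q0$. Put $\Delta'=g_*(\Delta+\Ram(g))/\deg g$. Then $(V,\Delta')$ is klt and $K_V+\Delta'\sim_\Q0$.

Suppose that $g$ induces a semilinear endomorphism of a normal birational model of $V$, and that $g^*P=qP$ for a prime divisor $P$ on that model. Then $a_{\Delta'}(\ord_P)=a_\Delta(\ord_P)/q$.
\end{lemma}
\begin{proof}
For a non-zero rational $\ell$-canonical form $\omega$ and a prime divisor $E$ over $V$, put
\[
a_\omega(c\ord_E)=c\,(1+\ord_E(\omega)/\ell).
\]
The Hurwitz formula says that $a_{g^*\omega}(w)=a_\omega(w\circ g^*)$.

Choose $\omega$ with $\dv\omega=-\ell\Delta$, so that $a_\omega=a_\Delta$. Write $\omega=h\,g^*\omega$. Put $\delta=\deg g$ and $\omega'=\mathrm{Nm}_g(h)\,\omega^{\otimes\delta}$. Pushing forward the equality $\dv\omega=\dv h+g^*\dv\omega+\ell\Ram(g)$ gives $\dv\omega'=-\ell\delta\Delta'$. Hence $K_V+\Delta'\sim_\Q0$ and $a_{\Delta'}=a_{\omega'}$.

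Let $v$ be divisorial, and let $w$ run through the valuations with $w\circ g^*=v$. Their local degrees $\delta_w$ sum to $\delta$, and $v(\mathrm{Nm}_g(h))=\sum\delta_w\,w(h)$. Since $a_\omega(w)=w(h)/\ell+a_\omega(v)$, we get
\[
a_{\Delta'}(v)=\sum_w\frac{\delta_w}{\delta}\,a_\Delta(w)>0.
\]
For $v=\ord_P$, the only $w$ is $v/q$.
\end{proof}

\begin{lemma}\label{lem:abelian}
Let $D$ be a reduced divisor on a normal variety $V$ over $\Bbbk$, such that $(V,tD)$ is klt for all rational $0\le t<1$. Let $\OO$ be the strict henselization of $V$ at a scheme-theoretic point $z$, and let $\cK$ be its fraction field. Let $\cK^{\rm ur}$ be the maximal algebraic extension of $\cK$ that is unramified over all height one primes of $\OO$ outside $D$.

Then there is $J$ such that the compositum $\cK'$ of all subextensions of $\cK^{\rm ur}/\cK$ of degree at most $J$ is finite over $\cK$, and $\cK^{\rm ur}/\cK'$ is abelian.
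\end{lemma}
\begin{proof}
Lift a transcendence basis of $\Bbbk(z)$ to functions near $z$, and pass to the geometric generic fiber of the resulting map to affine space. This preserves $\OO$ and the klt condition, and the new ground field is again isomorphic to $\C$. So we may assume that $z$ is a closed point of a complex variety of some dimension $c$.

Let $\Gamma=\Gal(\cK^{\rm ur}/\cK)$, and let $H$ be a finite quotient of $\Gamma$. The normalization of $\OO$ in the corresponding extension is local. So it defines an irreducible Galois cover of the analytic germ $(V,z)$ with group $H$. By purity, this cover is \'etale over $V_{\rm reg}\setminus D$. Therefore $H$ is a quotient of the regional fundamental group of $(V,(1-1/|H|)D)$ at $z$.

Put $J=J(c)$. By Theorem \ref{thm:jordan}, $H$ has an abelian subgroup of index at most $J$ and is generated by at most $c+J$ elements. Hence $\Gamma$ is topologically finitely generated, and it has finitely many open subgroups of index at most $J$. Their intersection is open. It is abelian, because its image in every finite quotient is abelian.
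\end{proof}

\section{Proof of the key proposition}\label{sec:key}

Let $Y$ and $F$ be as in Proposition \ref{prop:key}, and put $K=\Bbbk(Y)$. Both $F^*$ and $F_*$ preserve $\Eff(Y)$, and $F_*F^*=\deg F$. So $F^*$ permutes the finitely many extremal rays. Choose $k\ge1$ such that $F^{k*}$ fixes all of them. Then $F^{k*}$ is positive, with integer eigenvalues. We will replace $k$ by a multiple when convenient; this does not change $\Cl^+$.

Call a prime divisor $P$ \emph{expanding} if $F^{j*}P=qP$, as divisors, for some $j\ge1$ and $q>1$. Such a divisor is periodic, and its cycle contains a component of $\Ram(F)$. So there are finitely many expanding divisors $D_1,\dots,D_s$, and $F^*$ permutes them up to positive multiples. We may assume that $F^{k*}D_i=q_iD_i$, with $q_i>1$. Put
\[
W=\Cl^+/\langle D_1,\dots,D_s\rangle,\qquad u=\dim_\Q W.
\]
We will construct a space $M$ of dimension at most $d-u$ that detects the permutation of the $D_i$.

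\subsection{A field of functions that are units along the $D_i$}

\begin{lemma}\label{lem:field}
There is a field $\Bbbk\subset K_0\subset K$, of transcendence degree at least $u$ over $\Bbbk$, such that $F^{k*}K_0\subset K_0$ and every $\ord_{D_i}$ is trivial on $K_0$.
\end{lemma}
\begin{proof}
The cone $\Eff(Y)$ is the direct sum of its intersections with the eigenspaces of $F^{k*}$. Hence $\Eff^+=\Eff(Y)\cap\Cl^+_\R$ is a face, and it spans $\Cl^+_\R$. Let $p:\Cl^+_\R\to W_\R$ be the projection. Choose $y\in p(\Eff^+)$ outside the images of the faces of dimension less than $u$. The polyhedron $\Eff^+\cap\,p^{-1}(y)$ contains no line, so it has a vertex. Let $\cF$ be the face of $\Eff^+$ that has this vertex in its relative interior. Then $p$ is injective on the span of $\cF$. So $\dim\cF=u$, and $\cF$ contains none of the classes $[D_i]$.

For a face $\cF'$ of $\Eff(Y)$, let $K(\cF')$ consist of $0$ and the functions whose polar divisor has class in $\cF'$. Since $\cF'$ is a face, $K(\cF')$ is a field, and $\ord_P$ is trivial on it whenever $[P]\notin\cF'$. It is stable under $F^{k*}$. We take $K_0=K(\cF)$.

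To bound the transcendence degree, choose faces $0=\cF_0\subsetneq\dots\subsetneq\cF_u=\cF$. Let $P_j$ be a prime divisor that spans an extremal ray of $\cF_j$ not contained in $\cF_{j-1}$. Then $F^{k*}P_j\sim_\Q qP_j$ for some $q>1$. These two divisors are different, because $P_j$ is not one of the $D_i$. So a positive multiple of $F^{k*}P_j-qP_j$ is the divisor of a non-constant function $h_j$, whose only pole is $P_j$. Thus $h_j\in K(\cF_j)$. The valuation $\ord_{P_j}$ is trivial on $K(\cF_{j-1})$ and is negative on $h_j$. Hence $h_j$ is transcendental over $K(\cF_{j-1})$.
\end{proof}

In particular $u\le d$. If $s=0$, the proposition follows by applying Lemma \ref{lem:matrices} to $F^*$ on $W=\Cl^+$. From now on we assume $s\ge1$.

\subsection{An invariant log canonical center}

Let $R$ and $\widehat Y$ be as in Section \ref{sec:facts}. For $L$ in a basis of $\Lambda$, write $F^*L=L'+\dv h_L$ with $L'\in\Lambda$. Extend $F^*$ from $K$ to $K[\Lambda]$ by $\chi^L\mapsto h_L\chi^{L'}$. This is an injective endomorphism $\phi$ that preserves $R$.

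Every homogeneous element of $R$ has a power whose degree is of the form $L'$. That power is integral over $\phi(R)$, by its characteristic polynomial under the finite map $F$. So $\phi$ defines a semilinear endomorphism $\widehat F$ of $\widehat Y$. It pulls back the divisors $\widehat D_i$ in the same way as $F$ pulls back the $D_i$. Put $\widehat D=\sum\widehat D_i$, so that $\widehat F^{-1}(\widehat D)=\widehat D$.

\begin{lemma}\label{lem:center}
The pair $(\widehat Y,t\widehat D)$ is klt for all rational $0\le t<1$. There is an irreducible closed subset $Z\subset\bigcap_i\widehat D_i$ such that $\widehat F(Z)=Z$, and such that the $\widehat D_i$ are the only components of $\Ram(\widehat F)$ containing $Z$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:cox}, $\widehat Y$ is $\Q$-factorial and klt, and $K_{\widehat Y}\sim_\Q0$. Apply Lemma \ref{lem:norm} with $\Delta=0$ and $g=\widehat F^{kN}$. We get a klt boundary that is at least $\sum(1-q_i^{-N})\widehat D_i$. Letting $N$ grow proves the first assertion. In particular $(\widehat Y,\widehat D)$ is log canonical (compare \cite{BH}).

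The log canonical centers of this pair are finite in number. So they are invariant under the torus $\Spec\Bbbk[\Lambda]$, and they all contain the vertex of the positive grading. Every component of the intersection of two centers is a center \cite[Proposition 1.5]{Kaw}. Hence there is a center $Z$ contained in all the others, and in particular in every $\widehat D_i$.

The divisor $T=\Ram(\widehat F)+\widehat D-\widehat F^*\widehat D$ is the part of $\Ram(\widehat F)$ outside $\widehat D$. It is effective, and for every divisorial valuation $w$ over $\widehat Y$,
\[
a_{\widehat D}(w\circ\phi)=a_{\widehat D}(w)+w(T).
\]
Choose $v$ with center $Z$ and $a_{\widehat D}(v)=0$, and choose $w$ with $w\circ\phi=v$. Both terms on the right are non-negative, so both vanish. The center of $w$ is thus a log canonical center that maps finitely onto $Z$. It contains $Z$ and has the same dimension, so it equals $Z$. Finally, $w(T)=0$ means that $Z\not\subset\Supp T$.
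\end{proof}

\subsection{Commuting inertia groups}

Let $\OO$ be the strict henselization of $\widehat Y$ at the generic point of $Z$. Since $\widehat F$ is finite and fixes this point, $\phi$ extends to a finite injective local endomorphism of $\OO$. Extend it further to an automorphism of an algebraic closure of the fraction field $\cK$.

Let $\cK\subset\cK'\subset\cK^{\rm ur}$ be as in Lemma \ref{lem:abelian}, for the divisor $\widehat D$. By Lemma \ref{lem:center}, $\OO$ is unramified over $\phi(\OO)$ at the height one primes outside $\widehat D$. Since $\widehat F^{-1}(\widehat D)=\widehat D$, it follows that $\phi(\cK^{\rm ur})=\cK^{\rm ur}$.

If a subextension $\mathcal L$ of $\cK^{\rm ur}/\cK$ has degree at most $J$, then so does $\cK\cdot\phi(\mathcal L)$. Hence $\phi(\cK')\subset\cK'$. For each $j$, the extension $\cK'/\phi^j(\cK')$ lies in the abelian extension $\cK^{\rm ur}/\phi^j(\cK')$. So it is a finite abelian Galois extension, and we get an increasing sequence of finite abelian groups
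\[
G_N=\Gal\big(\cK'/\phi^{kN}(\cK')\big).
\]
Let $\OO'$ be the normalization of $\OO$ in $\cK'$. It is an excellent normal henselian local domain, and it is finite over $\phi(\OO')$. The groups $G_N$ act on it. They act trivially on $\Bbbk$ and on the algebraically closed residue field $\kappa$, because $\phi$ is surjective on both.

Let $\cE$ be the finite set of height one primes of $\OO'$ lying over $\widehat D$. Each $\widehat D_i$ has at least one $E\in\cE$ above it. For such an $E$, the restriction of $\ord_E$ to $K$ is a positive multiple of $\ord_{D_i}$, and we put $q_E=q_i$. The set $\cE$ is its own preimage under the surjective map $\Spec\phi$. So $E\mapsto\phi^{-1}(E)$ is a permutation $\tau$ of $\cE$, and
\[
\ord_E\circ\,\phi=e_E\ord_{\tau E}
\]
for some positive integers $e_E$. Define $A\in\GL(\Q^\cE)$ by $(A\alpha)_E=e_E\,\alpha_{\tau E}$. We may assume that $\tau^k=1$. Restricting the valuations to $K$ then shows that $A^k$ is diagonal, with entries $q_E$.

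Each $E$ is fixed by $G_N$ and has ramification index $q_E^N$. The residue characteristic is zero, so the action on a uniformizer identifies the inertia group of $E$ in $G_N$ with the group of $q_E^N$-th roots of unity in $\Bbbk$. These identifications are compatible as $N$ grows. Let $\mu_N$ be the product of the inertia groups over all $E\in\cE$, and put $\mu=\bigcup_N\mu_N$. Since the $G_N$ are abelian, $\mu$ acts on $\OO'$.

Let $(S,\mathfrak m)$ be the completion of $\OO'$. It is a normal domain. The ideals $ES$ are prime, because an excellent henselian local domain has integral completion \cite[18.9.2]{EGA}. So the valuations $\ord_E$, the action of $\mu$ and the finite injective map $\phi$ all extend to $S$. For $\alpha\in\N^\cE$, let $S_\alpha$ be the eigenspace on which $(\zeta_E)\in\mu$ acts by $\prod\zeta_E^{\alpha_E}$.

\begin{lemma}\label{lem:grading}
Every $h\in S$ is uniquely a convergent sum $\sum_{\alpha\in\N^\cE}h_\alpha$ with $h_\alpha\in S_\alpha$. Put $\Supp h=\{\alpha:h_\alpha\ne0\}$. For $h\ne0$ we have
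\begin{equation}\label{eq:support}
\ord_E(h)=\min_{\alpha\in\Supp h}\alpha_E,\qquad \Supp\phi(h)=A(\Supp h).
\end{equation}
\end{lemma}
\begin{proof}
The group $\mu$ acts $\kappa$-linearly on each finite-dimensional space $\mathfrak m^i/\mathfrak m^{i+1}$. As $\mu$ is an increasing union of finite abelian groups, this action is diagonalizable. So only finitely many characters of $\mu$ occur in the graded pieces of $S/\mathfrak m^j$, and $\mu_N$ separates them for all large $N$. The decomposition of $S/\mathfrak m^j$ into $\mu_N$-eigenspaces is therefore independent of large $N$, and it is a finite decomposition into $\mu$-eigenspaces. Passing to the limit in $j$, every $h\in S$ is uniquely a convergent sum of eigenvectors.

If $t$ is the inertia element at $E$ that corresponds to $\zeta$, then $t(h)/h$ has residue $\zeta^{\ord_E(h)}$ at $E$. So a non-zero eigenvector $h$ lies in $S_\alpha$, where $\alpha=(\ord_E(h))_E$. This proves the first assertion.

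The ideals $\{h:\ord_E(h)\ge j\}$ are closed and $\mu$-stable. So $h$ belongs to such an ideal if and only if all the $h_\alpha$ do. This is the first formula.

Let $t\in G_N$ be an inertia element at $E$. It commutes with $\Gal(\cK'/\phi(\cK'))$, so it preserves $\phi(\cK')$. Then $t'=\phi^{-1}t\phi$ lies in $G_N$. For $h\in\OO'$ we have $\phi(t'h-h)=t\phi(h)-\phi(h)\in E$, so $t'$ is an inertia element at $\tau E$. Since $t\phi=\phi t'$, the map $\phi$ sends eigenvectors to eigenvectors. Comparing orders of vanishing gives $\phi(S_\alpha)\subset S_{A\alpha}$. The second formula follows, since $\phi$ is continuous and injective.
\end{proof}

\subsection{The dimension bound}

For $L\in\Lambda$, let $\Sigma_L$ be the union of the supports of the elements of $R_L$. Define
\[
M=\operatorname{span}_\Q\{\alpha-\beta\ :\ \alpha,\beta\in\Sigma_L,\ L\in\Lambda\}\subset\Q^\cE .
\]
Since $\phi(R_L)\subset R_{L'}$, formula \eqref{eq:support} shows that $M$ is stable under $A$.

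\begin{lemma}\label{lem:dimension}
We have $\dim M\le d-u$.
\end{lemma}
\begin{proof}
Order $\N^\cE$ lexicographically, and put $w(h)=\min\Supp h$ for $0\ne h\in S$. Since $S$ is a domain, $w$ extends to a valuation of its fraction field, with values in $\Z^\cE$. Let $K^a$ be the algebraic closure of $K$ in $\cK'$. Every $t\in G_N$ fixes $F^{kN*}K$, over which $K$ is finite. So $t(K)\subset K^a$.

\emph{The valuation $w$ is trivial on $K_0$.} Let $0\ne h\in K_0$, and let $t\in G_N$ be an inertia element at $E$. The field $K_0$ is algebraic over its subfield $F^{kN*}K_0$, which $t$ fixes. So $t(h)-h$ is algebraic over $K_0$. Now $\ord_E$ is trivial on $K_0$, and hence on all non-zero elements algebraic over $K_0$. On the other hand $\ord_E(t(h)-h)>0$, because $t$ is an inertia element. Therefore $t(h)=h$, and $h$ is fixed by $\mu$.

Write $h=h_1/h_2$ with $h_1,h_2\in S$. For $t\in\mu$, compare lowest terms in the equality $t(h_1)h_2=h_1t(h_2)$. This shows that $w(h_1)$ and $w(h_2)$ define the same character of $\mu$. So they are equal, and $w(h)=0$.

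\emph{The space $M$ lies in the span of the values of $w$ on $K^a$.} Let $0\ne h\in R_L$ and $t\in G_N$. There are $\ell\ge1$ and $L_1\in\Lambda$ such that $\phi^{kN}(\chi^{L_1})$ has degree $\ell L$. Then $h^\ell=g\,\phi^{kN}(\chi^{L_1})$ with $g\in K$. It follows that $(t(h)/h)^\ell=t(g)/g$, and so $t(h)/h\in K^a$.

Given $\alpha\in\Supp h$, choose $N$ with $q_E^N>\alpha_E$ for all $E$. Let $h'$ be the sum of the $h_\beta$ such that $\beta_E\equiv\alpha_E\pmod{q_E^N}$ for all $E$. Each such $\beta$ is coordinatewise at least $\alpha$, so $w(h')=\alpha$. But $h'$ is the projection of $h$ to an eigenspace of the finite group $\mu_N$. It is thus a $\Bbbk$-linear combination of the $t(h)$ with $t\in G_N$, and $h'\in K^ah=K^a\chi^L$. Hence the difference of any two elements of $\Sigma_L$ is a value of $w$ on $K^a$.

By Abhyankar's inequality, the rational rank of a valuation of $K^a$ that is trivial on $K_0$ is at most $\operatorname{trdeg}(K^a/K_0)$. By Lemma \ref{lem:field}, this is at most $d-u$.
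\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\Theta$ be the operator $A\oplus F^*$ on $M\oplus W$. By Lemma \ref{lem:dimension}, this space has dimension at most $d$. The operator $\Theta^k$ is positive, and its eigenvalues are among those of $F^{k*}$. By Lemma \ref{lem:matrices}, $\Theta^m$ is positive for some $m\in\cI_d$. In the situation of (b) we can take $m\in\cP_n$.

On the $q$-eigenspace of $A^k$ in $M$, the positive operator $A^m$ is multiplication by $q^{m/k}$. Vectors in this eigenspace are supported on the coordinates $E$ with $q_E=q$. Therefore
\begin{equation}\label{eq:scale}
(A^m\gamma)_E=q_E^{m/k}\gamma_E\qquad(\gamma\in M,\ E\in\cE).
\end{equation}
Any $h\in K^*$ can be written as $h_1/h_2$ with $h_1,h_2\in R_L$ for some $L$. Fix $\beta\in\Sigma_L$. By \eqref{eq:support} and \eqref{eq:scale},
\begin{align*}
\ord_E(F^{m*}h)&=\min_{\alpha\in\Supp h_1}\big(A^m(\alpha-\beta)\big)_E-\min_{\alpha\in\Supp h_2}\big(A^m(\alpha-\beta)\big)_E\\
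&=q_E^{m/k}\ord_E(h).
\end{align*}
So $\ord_{D_i}\circ F^{m*}=q_i^{m/k}\ord_{D_i}$, which gives $F^{m*}D_i=q_i^{m/k}D_i$ for every $i$.

Thus $F^{m*}$ has positive rational eigenvalues both on $\langle D_1,\dots,D_s\rangle$ and on the quotient $W$. It is semisimple because $F^{k*}$ is. Hence it is positive on $\Cl^+$.
\end{proof}

\section{The normal model of an eventually regular self-map}\label{sec:model}

In this section $X$ is a smooth complex projective variety of dimension $n\ge2$, the iterate $f=\Phi^k$ is regular, and $\lambda_n(\Phi)>\lambda_{n-2}(\Phi)$.

We recall the construction of \cite[Proposition 7.1]{Sal}. Let $Y$ be the normalization of the closure of the image of $(\mathrm{id},\Phi,\dots,\Phi^{k-1})$ in $X^k$, and let $\pi:Y\to X$ be the first projection. The map $(x_1,\dots,x_k)\mapsto(x_2,\dots,x_k,f(x_1))$ induces a surjective endomorphism $F$ of $Y$ with $\pi F=\Phi\pi$. Like all surjective endomorphisms of projective varieties, $f$ and $F$ are finite.

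Since $f$ is finite, the preimage under $F^k$ of a $\pi$-exceptional prime divisor is a union of such divisors. There are finitely many of them, so $F^{-k}$ permutes them. Keeping $Y$ fixed and replacing $k$ by a multiple, we may assume that $F^{k*}E=q_EE$ for every exceptional prime divisor $E$.

\begin{lemma}\label{lem:exceptional}
For every exceptional prime divisor $E$ we have $q_E>1$, and $\ord_E$ is trivial on the function field $\C(B)$ of the base of the MRC fibration.
\end{lemma}
\begin{proof}
Put $Z=\pi(E)$ and $j=\dim Z\le n-2$. The map $f$ is flat, so every component of $X\times_{f,X,\pi}Y$ dominates $Y$. This fiber product is therefore irreducible, and $(\pi,F^k)$ maps $Y$ onto it. It follows that $f^{-1}(Z)=\pi(F^{-k}E)=Z$.

For $v=\ord_E$, the ramification formula on $X$ gives $q_E\,a_0(v)=a_0(v)+v(\Ram(f))$. Suppose that $q_E=1$. Then $f$ is \'etale at the generic point of $Z$, so $f|_Z$ has degree $\deg f$. For $H$ ample there is a constant $C$ with
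\[
(\deg f)^N\,(H^j\cdot Z)=(f^{N*}H)^j\cdot Z\le C\,(f^{N*}H)^j\cdot H^{n-j}\qquad\text{for all }N.
\]
So $\lambda_j\ge\lambda_n$. Log-concavity then gives $\lambda_{n-2}\ge\lambda_n$, a contradiction.

Now suppose that $v$ is non-trivial on $\C(B)$. Its restriction is divisorial, so it is a multiple of $\ord_P$ for a prime divisor $P$ on a smooth projective model $B$. Let $g$ be the rational self-map of $B$ induced by $f^N$. Then $\ord_P\circ\,g^*=q_E^N\ord_P$. Pulling back canonical forms gives $K_B\sim g^*K_B+T$ with $T\ge(q_E^N-1)P$. Since $K_B$ is pseudo-effective, so is $g^*K_B$. Thus $K_B-(q_E^N-1)P$ is pseudo-effective for every $N$, which is impossible.
\end{proof}

Let $X_\eta\subset X$ be the generic fiber of the proper morphism $X_0\to B_0$, and put $Y_\eta=\pi^{-1}(X_\eta)$. By properness, the points of $Y_\eta$ are exactly the centers on $Y$ of the valuations of $\C(X)$ that are trivial on $\C(B)$. Since $\Phi^*\C(B)\subset\C(B)$, the map $F$ preserves $Y_\eta$. In the same way, every regular iterate of $\Phi$ preserves $X_\eta$.

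Let $\Bbbk$ be an algebraic closure of $\C(B)$, and extend $\Phi^*|_{\C(B)}$ to an automorphism of $\Bbbk$. Base change gives a birational morphism $\bar\pi:\bar Y\to\bar X$ of normal projective $\Bbbk$-varieties, and a semilinear endomorphism $\bar F$ of $\bar Y$. If $\Phi^m$ is regular, then $\bar F^m$ descends to a semilinear endomorphism of the smooth variety $\bar X$.

By Lemma \ref{lem:exceptional}, each exceptional prime divisor $E$ restricts to a non-zero $\bar\pi$-exceptional divisor $\bar E$, and $\bar F^{k*}\bar E=q_E\bar E$ with $q_E>1$. Every $\bar\pi$-exceptional prime divisor is a component of some $\bar E$, and so is expanding. Put
\[
\Pi=\bar\pi^*\Cl(\bar X)_\Q\subset\Cl(\bar Y)_\Q .
\]

\begin{lemma}\label{lem:criterion}
For $m\ge1$, the map $\Phi^m$ is regular if and only if $\bar F^{m*}\Pi\subset\Pi$.
\end{lemma}
\begin{proof}
If $\Phi^m$ is regular, then $\bar F^m$ descends to $\bar X$, so $\bar F^{m*}$ preserves $\Pi$. Conversely, suppose that it preserves $\Pi$. For an ample divisor $H$ on $X$, write
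\[
F^{m*}\pi^*H=\pi^*H'+\sum c_EE,
\]
where the sum is over the exceptional prime divisors. The class of $\sum c_E\bar E$ lies in $\Pi$, and its pushforward to $\bar X$ is zero. So this class is zero, and a multiple of $\sum c_E\bar E$ is the divisor of a function. That function has no zeros or poles on $\bar X$, so it is constant. Hence every $c_E$ vanishes.

It follows that $\pi F^m$ contracts every curve contracted by $\pi$. By the rigidity lemma it factors through $\pi$, so $\Phi^m$ is regular.
\end{proof}

For int-amplified endomorphisms over the ground field, an analogue of the next lemma appears in \cite{Yos}.

\begin{lemma}\label{lem:fano}
If $\bar X$ is of Fano type, then so is $\bar Y$.
\end{lemma}
\begin{proof}
Choose a klt pair $(\bar X,\Delta)$ with $K_{\bar X}+\Delta\sim_\Q0$. Apply Lemma \ref{lem:norm} to a high iterate of the semilinear endomorphism induced by $f$. The $\bar\pi$-exceptional prime divisors are expanding, so they all have log discrepancy less than $1$ for the resulting klt pair $(\bar X,\Delta')$.

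Write $K_{\bar Y}+\Delta''=\bar\pi^*(K_{\bar X}+\Delta')\sim_\Q0$. Then $\Delta''$ is effective and its support contains every exceptional divisor. So $(\bar Y,\Delta'')$ is klt, and $\Delta''\ge\varepsilon\bar\pi^*\Delta'$ for small $\varepsilon>0$. Since $\Delta'\sim_\Q-K_{\bar X}$ is big, so is $\Delta''$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:amplified} and \ref{thm:precise}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
We use the notation of Section \ref{sec:model}. If $d\le1$, then $\bar\pi$ is an isomorphism, and $\Phi$ is regular by Lemma \ref{lem:criterion}.

In general, $\bar Y$ is of Fano type by Lemma \ref{lem:fano}, so Proposition \ref{prop:key} applies to $\bar F$. We may assume that $\bar F^{k*}$ is positive. There is $m\in\cI_d$ such that $\bar F^{m*}$ is positive on $\Cl^+$. Then $\bar F^{m*}$ is a scalar on each eigenspace of $\bar F^{k*}$ with eigenvalue greater than $1$.

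The subspace $\Pi$ is stable under $\bar F^{k*}$, so it is the sum of its intersections with the eigenspaces. The quotient $\Cl(\bar Y)_\Q/\Pi$ is spanned by expanding divisors. Hence $\Pi$ contains the whole eigenspace with eigenvalue $1$, which is stable under $\bar F^*$. It follows that $\bar F^{m*}\Pi=\Pi$.

The integers $j$ with $(\bar F^*)^j\Pi=\Pi$ form a subgroup of $\Z$. By Lemma \ref{lem:criterion}, this subgroup is $r(\Phi)\Z$. So $r(\Phi)$ divides $m$, and $r(\Phi)\in\cI_d$ by Lemma \ref{lem:matrices}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amplified}]
Let $f=\Phi^k$ be int-amplified. Then $f^*H-(1+\varepsilon)H$ is ample for some ample $H$ and some $\varepsilon>0$. Hence
\[
(f^{N*}H)^n\ge(1+\varepsilon)^{2N}\,(f^{N*}H)^{n-2}\cdot H^2,
\]
so $\lambda_n(\Phi)>\lambda_{n-2}(\Phi)$. By Theorem \ref{thm:yoshikawa}, $\bar X$ is of Fano type. Theorem \ref{thm:precise} gives $r(\Phi)\in\cI_d\subset\cI_n$.

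Suppose that $f^*H\sim qH$ with $H$ ample, and put $\lambda=q^{1/k}$. Then $\lambda^n$ is the topological degree of $\Phi$, so it is an integer. Replacing $k$ by a multiple does not change $\lambda$, so we may assume that $\bar F^{k*}$ fixes every extremal ray of $\Eff(\bar Y)$.

The big class $\bar\pi^*H$ is a combination, with positive coefficients, of generators of all these rays. The cone is pointed, so this class has a non-zero component in every eigenspace of $\bar F^{k*}$. It is itself an eigenvector, and therefore $\bar F^{k*}=\lambda^k\,\mathrm{Id}$. By Proposition \ref{prop:key}(b), we can take $m\in\cP_n$ in the previous proof. Hence $r(\Phi)\in\cP_n$.

The last assertion is Example \ref{ex:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-invertible surjective endomorphism of $\bP^n$ is polarized, so $r(\Phi)\in\cP_n$ by Theorem \ref{thm:amplified}. Example \ref{ex:Pn} realizes every element of $\cP_n$.
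\end{proof}

\end{document}
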